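\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\jump}[1]{[\![#1]\!]}
\newcommand{\Y}{\mathcal{Y}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Dynamical Instability of Gravastars in Rastall Gravity\\ and General Relativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A gravastar consists of a de Sitter core, a stiff fluid shell of finite thickness and a Schwarzschild(--de Sitter) exterior. Entropy and redshift arguments have suggested that it is stable, both in general relativity and in Rastall gravity. We study the dynamical problem on the exact background, with no thin shell approximation and with full gravitational backreaction, treating the two interfaces as fluid membranes. We prove that every such gravastar with continuous metric functions is linearly unstable, whatever its Rastall parameter $\xi$, compactness, thickness and interface stiffness. For $1/6<\xi<1/2$ there are dipole modes with arbitrarily large growth rates. For $\xi<1/6$ and $\xi>1/2$ every sufficiently high multipole $\ell$ has a mode whose growth rate scales as $\ell^2$. We also obtain an algebraic criterion for a buoyant dipole instability, and show that its growth time is at most of the order of the mass in the black hole limit. At $\xi=0$ these results show that the original Mazur--Mottola model is unstable and, unlike its thin shell idealization, has no stability window.
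\end{abstract}

\section{Introduction}\label{sec1}

The complete collapse of a massive star is expected to leave a black hole, with a singularity hidden behind an event horizon. Mazur and Mottola \cite{MM} proposed an end state that has neither, the gravastar. It is made of three regions:
\begin{itemize}
\item[($I$)] Interior, $0\le r<R_1$, with $p=-\rho$;
\item[($II$)] Shell, $R_1<r<R_2$, with $p=\rho$;
\item[($III$)] Exterior, $r>R_2$, which is vacuum.
\end{itemize}
The metric functions are continuous at $R_1$ and $R_2$, so the interfaces carry surface stress but no surface energy. Stability was inferred from the fact that the shell maximizes its entropy under spherical variations with fixed end points.

Dynamical studies have mostly used other models. Visser and Wiltshire \cite{VW} merged the shell and its interfaces into one infinitely thin layer and found radially stable examples. Gravastars without surface layers need anisotropic pressure \cite{CFV}, and their axial modes were computed by Chirenti and Rezzolla \cite{CR}. Pani et al.\ \cite{Pani} studied polar modes of a thin shell with zero surface energy. Yang, Bonga and Pan \cite{YBP} showed in the eikonal limit that a membrane with positive energy and positive pressure is unstable to warping. Pitre, Schneider and Poisson \cite{PSP} found this instability at every sampled $\ell\ge2$ for thin shells with a flat interior. Neither result covers a layer of zero energy. For that case Macedo and Pani \cite{MP} recently found that the thin shell gravastar is unstable unless its stiffness lies in a certain window, inside which they find no growing mode. They leave open whether gravastars of finite thickness, including that of Ref.~\cite{MM}, share the instability.

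Gravastars have also been constructed in Rastall's theory \cite{Rastall}, where the divergence of the energy-momentum tensor is proportional to the gradient of the scalar curvature \cite{Ghosh,Debnath,Kuch}. Our starting point is the work of Ghosh et al.\ \cite{Ghosh}, who solved the shell equations approximately and concluded from the surface redshift and the entropy that their model is stable. Those tests allow the interfaces neither to move nor to deform.

Here we replace the approximate shell by the exact one, and the static tests by the linearized field equations. The conclusion is reversed: growing modes exist for every admissible Rastall parameter. Since general relativity (GR) is included, this also answers the question of Ref.~\cite{MP} for the Mazur--Mottola model.

The paper is arranged as follows. Section~\ref{sec2} gives the field equations, section~\ref{sec3} the three regions and section~\ref{sec4} the junction conditions. The perturbation equations are set up in section~\ref{sec5}, the instability theorems are proved in section~\ref{sec6}, and section~\ref{sec7} concludes. We use geometrized units.

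\section{The field equations in Rastall theory}\label{sec2}

In the conventions of Ref.~\cite{Ghosh} the field equations are
\begin{equation}
\mathcal G_{\mu\nu}+\xi g_{\mu\nu}\mathcal R=8\pi\,\frac{4\xi-1}{6\xi-1}\,T_{\mu\nu},\qquad \xi\ne\tfrac16,\tfrac14 .
\end{equation}
Let $T_{\mu\nu}$ be a perfect fluid with density $\rho_R$ and pressure $p_R$. Eliminating $\mathcal R$ by means of the trace gives Einstein's equations for a perfect fluid with the same four-velocity and with
\begin{equation}\label{map}
\rho=\frac{(3\xi-1)\rho_R+3\xi p_R}{6\xi-1},\qquad
p=\frac{\xi\rho_R+(\xi-1)p_R}{6\xi-1}.
\end{equation}
This rearrangement is well known \cite{Visser}, as is the fact that $dp/d\rho$, and not $dp_R/d\rho_R$, determines the sound speed \cite{Golovnev}. It is purely algebraic, so it holds for time-dependent solutions and does not depend on which tensor is regarded as physical. From now on $\rho$ and $p$ denote the quantities (\ref{map}).

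We write the static metric in terms of the proper radial distance $z$,
\begin{equation}
ds^2=-N^2dt^2+dz^2+r^2d\Omega^2,\qquad r'=\sqrt{1-2m/r}>0,
\end{equation}
where a prime means $d/dz$, and define
\begin{equation}
a=\frac{N'}{N},\quad b=\frac{r'}{r},\quad \beta=a-b,\quad h=4\pi(\rho+p),\quad W=\frac1{r^2}+b\beta .
\end{equation}
The static equations become
\begin{gather}
ab=\frac{m}{r^3}+4\pi p,\qquad W=\frac{3m}{r^3}+4\pi p,\qquad p'=-(\rho+p)a,\label{bg1}\\
a'=h-W-a\beta,\qquad b'=b\beta-h,\qquad W'=-3bW+h(3b-a).\label{bg2}
\end{gather}

\section{The gravastar model}\label{sec3}

\subsection{Interior spacetime}
For $p_R=-\rho_R=-\rho_c$, Eq.~(\ref{map}) gives $\rho=-p=\rho_v\equiv\rho_c/(1-6\xi)$. The Bianchi identity makes $\rho_v$ constant, also in the perturbed spacetime. The regular solution has $m=4\pi\rho_vr^3/3$, $N^2\propto1-2m/r$ and $h=W=0$. A gravastar has a de Sitter core, so we take $\rho_v>0$. The compactness of the core is
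\begin{equation}
x=\tfrac{8\pi}{3}\rho_vR_1^2\in(0,1).
\end{equation}

\subsection{Intermediate shell}
For $p_R=\rho_R>0$, Eq.~(\ref{map}) gives
\begin{equation}\label{omega}
\rho=\rho_R,\qquad p=\omega\rho,\qquad \omega=\frac{1-2\xi}{1-6\xi}.
\end{equation}
The exact structure equations are therefore
\begin{equation}\label{tov}
\frac{dm}{dr}=4\pi r^2\rho,\qquad
\omega\frac{d\rho}{dr}=-\frac{(1+\omega)\rho\,(m+4\pi\omega r^3\rho)}{r(r-2m)} .
\end{equation}
At $\xi=1/2$ they force $m\equiv0$, so no static shell exists. Otherwise any data with $2m<R_1$ and $\rho>0$ at $R_1$ define an analytic solution. We take $R_2>R_1$ to be any radius up to which it exists with $2m<r$. Note that $\omega<0$ precisely when $1/6<\xi<1/2$. Since $\xi\ne1/4$, we have $\omega\ne-1$. Thus $h\neq0$ in the shell, where $h'=-(1+1/\omega)ah$.

\subsection{Exterior spacetime}
Outside the shell
\begin{equation}
N^2=r^2b^2=1-\frac{2M}{r}-\frac{\Lambda r^2}{3},\qquad h=0,\qquad W=\frac{3M}{r^3},
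\end{equation}
with $M>0$ and $N(R_2)>0$. An empty exterior has $\Lambda=0$. To cover the configurations of Ref.~\cite{Ghosh} we also allow a constant vacuum energy of either sign.

\section{Junction conditions}\label{sec4}

We normalize $t$ so that $N$ is continuous, and write $\jump{\cdot}$ for the outer minus the inner value at an interface. The Israel conditions \cite{Israel} give the surface energy density $\Sigma_i$ and surface pressure $P_i$ at $R_i$:
\begin{equation}\label{israel}
\jump{b}=-4\pi\Sigma,\qquad \jump{a+b}=8\pi P,\qquad \Gamma\equiv4\pi(\Sigma+P)=\tfrac12\jump{\beta}.
\end{equation}
At an interface, unmarked quantities refer to the shell side and a subscript $*$ to the vacuum side.

We say that a gravastar is of \emph{Mazur--Mottola type} if $\Sigma_1=\Sigma_2=0$. This is the continuity of the metric functions imposed in Refs.~\cite{MM,Ghosh}. Every solution of Eq.~(\ref{tov}) with $m(R_1)=xR_1/2$ gives such a gravastar, with $M$ fixed by continuity and
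\begin{equation}\label{PMM}
P_1=\frac{p+\rho_v}{2b}\bigg|_{R_1},\qquad P_2=-\frac{p+\Lambda/8\pi}{2b}\bigg|_{R_2}.
\end{equation}

More generally, suppose that $\omega>0$ and $\Sigma_1\ge0$. Then $m>0$ in the shell, and by Eq.~(\ref{bg1}) so are $a$ and $W$. The same equation gives $r^2(a+b)^2=1+r^2a^2+8\pi r^2p$, so $r(a+b)>1$ in the shell. At the edge of the core $r(a+b)=(1-2x)/\sqrt{1-x}<1$. Hence
\begin{equation}\label{signs}
a>0\ \text{ and }\ W>0\ \text{ in the shell},\qquad P_1>0 .
\end{equation}
The inner interface is therefore under compression.

\section{Perturbation equations}\label{sec5}

The perturbed matter keeps its equation of state in each region, and no matter crosses the interfaces. As in Refs.~\cite{Pani,MP}, each interface is a two-dimensional perfect fluid with
\begin{equation}
\delta P_i=\eta_i\,\delta\Sigma_i ,
\end{equation}
where the real stiffness $\eta_i$ is not fixed by the background. A \emph{growing mode} is a solution proportional to $e^{\gamma t}$ with $\Re\gamma>0$ that is not pure gauge, is regular at the centre, and contains no incoming radiation. For $\Lambda<0$ the last condition is replaced by the Dirichlet condition at infinity.

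\subsection{Bulk and interface equations}

Put $\Y=e^{\gamma t}Y_{\ell m}$, $\sigma=\gamma/N$ and $\kappa^2=\ell(\ell+1)/r^2$, with $\ell\ge1$. In the Regge--Wheeler gauge
\begin{equation}
ds^2=-N^2(1+2n\Y)dt^2+2\gamma B\Y\,dt\,dz+(1+2w\Y)dz^2+r^2(1+2k\Y)d\Omega^2 .
\end{equation}
The fluid has $\delta u^z=\sigma\zeta\Y$ and $\delta u_A=\sigma V\partial_A\Y$, where $A$ is an angular index. Its Lagrangian pressure perturbation is $(\rho+p)\Delta\Y$. The standard polar equations \cite{TC} then take the following form. The $tA$, $tz$, $zA$ and $zz$ field equations are
\begin{align}
B'&=-aB+2(w+k)-4hV,\label{e1}\\
k'&=\beta k+bw+\tfrac14\kappa^2B+h\zeta,\label{e2}\\
k'+n'&=-\beta n+(a+b)w-\tfrac12\sigma^2B,\label{e3}\\
\mathcal C&\equiv En+Fk-(\tfrac12a\kappa^2+b\sigma^2)B+2h\Delta=0,\label{e4}
\end{align}
where $E=\kappa^2+2b\beta$ and $F=\kappa^2+2\sigma^2-2r^{-2}-2a\beta$. The Euler and energy equations are
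\begin{equation}\label{e5}
\Delta=-n-\sigma^2V-a\zeta,\qquad V'=2aV+\zeta+B,\qquad
\zeta'=-\frac{\Delta}{\omega}-2b\zeta-w-2k+\kappa^2V .
\end{equation}
For $\ell\ge2$ the trace-free angular equation adds $n=-w$. In vacuum one sets $h=0$ and drops Eq.~(\ref{e5}). Differentiating $\mathcal C$ gives
\begin{equation}
\mathcal C'+(a+2b)\,\mathcal C=b(\kappa^2-2r^{-2})(n+w),
\end{equation}
so the constraint (\ref{e4}) is preserved for every $\ell\ge1$. The $tt$ equation and the angular trace follow from the Bianchi identities, because $\gamma\ne0$ and $b\ne0$.

An interface displaced by $\zeta\Y$ has lapse perturbation $n+a\zeta$ and radius perturbation $k+b\zeta$. The trace-free angular part of its extrinsic curvature is proportional to $\zeta$. By Eqs.~(\ref{e2}) and (\ref{e3}) the remaining parts are
\begin{align}
\delta K_{tA}&=-\gamma(\zeta+\tfrac12B)\,\partial_A\Y,\nonumber\\
\tfrac12\delta K^A_A&=\{\beta(k+b\zeta)+\tfrac14\kappa^2(B+2\zeta)\}\Y,\\
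\delta K^t_t+\tfrac12\delta K^A_A&=\{-\beta(n+a\zeta)+\tfrac12\sigma^2B+(\sigma^2+\tfrac12\kappa^2-r^{-2})\zeta\}\Y .\nonumber
\end{align}
Let the surface fluid have $\delta u_A=\sigma U\partial_A\Y$. For $\ell\geq2$ the junction conditions are then
\begin{equation}\label{j1}
\jump{\zeta}=\jump{k+b\zeta}=\jump{n+a\zeta}=0,\qquad \jump{B}=-4\Gamma U,
\end{equation}
together with $\delta\Sigma=-(\Sigma+P)(2k+2b\zeta-\kappa^2U)\Y$ and $\delta P=-(\Sigma+P)(\sigma^2U+n+a\zeta)\Y$. The surface equation of state is satisfied when
\begin{equation}\label{j2}
(\sigma^2+\eta\kappa^2)U=2\eta(k+b\zeta)-(n+a\zeta).
\end{equation}
For $\ell=1$ the same conditions are sufficient for matching. As a check, take $\Sigma=0$, vacuum on both sides and no inner metric perturbation. Then Eqs.~(\ref{e4}), (\ref{j1}) and (\ref{j2}) reproduce the decoupled shell frequency of Ref.~\cite{MP}.

\subsection{Multipoles $\ell\ge2$}

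With $G=2k-bB$, Eqs.~(\ref{e1}), (\ref{e2}) and (\ref{e4}) become
\begin{gather}
Ew=\tfrac12FG-(\tfrac12\beta E+bW)B+2h\Delta,\label{alg}\\
G'=(a-2b)G+(\tfrac12E+h)B+2h(\zeta+2bV),\qquad B'=G-\beta B+2w-4hV.\label{GB}
\end{gather}
For large $\ell$ we have $E>0$, and the shell is described by the four variables $(\zeta,\Delta,G,B)$. In vacuum, put $\psi=G/(rE)$ and $\alpha=\beta+2bW/E$. Then $\psi'=\alpha\psi+B/(2r)$, and $\psi$ obeys the Zerilli equation \cite{Zerilli}
\begin{equation}\label{zer}
(N\psi')'=N(\sigma^2+\mathcal V)\psi,\qquad
\mathcal V=\kappa^2-2W+\frac{8W(W-r^{-2})}{E}+\frac{8b^2W^2}{E^2}.
\end{equation}
Since $r^2W$ is bounded in both vacuum regions, $\mathcal V>0$ there for large $\ell$.

The admissible solution behaves as $r^{\ell+1}$ at the centre. In the exterior it behaves as $\exp(-\gamma\int dz/N)$, or vanishes at infinity if $\Lambda<0$. Both are holomorphic in $\Re\gamma>0$. Multiplying Eq.~(\ref{zer}) by $\bar\psi/\gamma$ and integrating over either region gives
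\[
\pm\frac{\bar\psi\psi'}{\sigma}\bigg|_{R_i}=\int\Big\{\frac N\gamma\big(|\psi'|^2+\mathcal V|\psi|^2\big)+\frac{\gamma}{N}|\psi|^2\Big\}dz ,
\]
with the upper sign for the core. The right side has positive real part. Thus $q_i=\psi'/(\sigma\psi)|_{R_i}$ is holomorphic, and the vacuum regions impose exactly the conditions
\begin{equation}\label{vac}
\tfrac12E_*B_*=(\sigma q_i-\alpha_*)G_*,\qquad \Re q_1>0>\Re q_2 .
\end{equation}

\subsection{The dipole}

For $\ell=1$ we use the gauge $k=0$ of Campolattaro and Thorne \cite{CT}, and Eq.~(\ref{e2}) determines $w$. Define
\begin{equation}
X=V-r^2b\zeta,\qquad Z=B+2r^2W\zeta,\qquad T=a+\sigma^2r^2b,\qquad \nu=n+T\zeta=-\Delta-\sigma^2X .
\end{equation}
Substitution in Eqs.~(\ref{e1})--(\ref{e5}) gives
\begin{align}
\Delta'&=(a/\omega-\beta)\Delta-(\sigma^2\beta+2a/r^2)X+\tfrac12(r^{-2}-\sigma^2)Z,\label{d1}\\
X'&=r^2b\Delta/\omega+2\beta X+\tfrac12Z,\label{d2}\\
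Z'&=-2r^2W\Delta/\omega+4(W-h)X-bZ,\label{d3}\\
2h\Delta&=-2W\nu+TZ/r^2 .\label{d4}
\end{align}
With the constraint (\ref{d4}) this is a system of second order, analogous to Takata's Newtonian reduction \cite{Takata}. The displacement is recovered from
\[
\zeta'=\frac{h-W}{b}\zeta-\frac\Delta\omega+\frac{2X}{r^2}+\frac{Z}{2br^2}.
\]
Its constant of integration is the residual gauge freedom, which leaves $\Delta$, $X$ and $Z$ unchanged. A nonzero solution of Eqs.~(\ref{d1})--(\ref{d4}) is therefore not pure gauge.

When matching at a given interface we use this freedom to set $\zeta=0$ there, so that $n=\nu$ and $B=Z$. In the core we take the regular solution $B=w=0$, $n\propto r/N$. In the exterior we take the pure gauge solution, which has $B=2r^2Wn/T$ and carries no radiation. The two amplitudes are fixed by $\jump{n}=0$. The remaining condition is $\jump{B}=4\Gamma r^2\nu/(\sigma^2r^2+2\eta)$. By Eq.~(\ref{d4}) it reads, for $T\neq0$,
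\begin{equation}\label{bc}
h\Delta=Q_i\nu\quad\text{at }R_i,
\end{equation}
where
\begin{equation}\label{Q}
Q_1=\frac{2\Gamma_1T}{\sigma^2r^2+2\eta_1}-W,\qquad
Q_2=\frac{W_*T}{T_*}-W-\frac{2\Gamma_2T}{\sigma^2r^2+2\eta_2}.
\end{equation}
Since $W/b=\beta+1/(r^2b)$, Eq.~(\ref{israel}) gives
\begin{equation}\label{Qinf}
Q_i=(-1)^i\frac{4\pi\Sigma_i}{r^2b_*}+O(\gamma^{-2})\qquad(\gamma\to\infty).
\end{equation}
The inner condition is met by the data
\begin{equation}\label{data}
\Delta=-\sigma^2Q_1,\qquad X=h+Q_1,\qquad \nu=-\sigma^2h\qquad\text{at }R_1,
\end{equation}
which are nonzero for $\gamma>0$. For the resulting solution put
\begin{equation}
D(\gamma)=(h\Delta-Q_2\nu)\big|_{R_2}.
\end{equation}
Every positive zero of $D$ is a growing dipole mode.

We also need the system at large real $\gamma$. Let $J=Z+2\beta X$ and $\Pi=bZ+2WX$, so that $X=\frac12r^2(\Pi-bJ)$ and $Z=r^2(WJ-\beta\Pi)$. The constraint becomes
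\[
(\sigma^2-a\beta)\Pi=-2(W-h)\Delta-aWJ .
\]
Eliminating $\Pi$, we obtain
\begin{equation}\label{large}
\Big(\frac\Delta\sigma\Big)'=-\frac{\sigma}{2}J+\cdots,\qquad
J'=-\frac{2\sigma}{\omega}\,\frac\Delta\sigma+\cdots,\qquad
\nu=\tfrac12\sigma^2r^2bJ+O(|\Delta|+|J|),
\end{equation}
where the dots stand for terms that are $O(|\Delta/\sigma|+|J|)$ uniformly in the shell.

\section{Stability}\label{sec6}

\subsection{The range $1/6<\xi<1/2$}

\begin{theorem}\label{t1}
If $\omega<0$, then for any $\Sigma_i$ and $\eta_i$ the gravastar has an infinite sequence of growing dipole modes with $\gamma\to+\infty$.
\end{theorem}

\begin{proof}
Let $\theta$ be the polar angle of the vector $(\Delta/\sigma,\sqrt{-\omega}\,J/2)$. By Eq.~(\ref{large}), $\theta'=\sigma/\sqrt{-\omega}+O(1)$, so
\[
\theta(R_2)-\theta(R_1)=\frac{\gamma}{\sqrt{-\omega}}\int\frac{dz}{N}+O(1).
\]
For large $\gamma$ the pair $(\Delta,\nu)$ also parametrizes the solutions, and $h\ne0$. Hence each condition (\ref{bc}) selects a line in this plane. Its slope is rational in $\gamma$, so its angle is continuous for large $\gamma$ and has a limit. Start on the inner line. The angle between the solution at $R_2$ and the outer line is then continuous and tends to infinity. It passes through all large multiples of $\pi$, and each passage gives a mode.
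\end{proof}

The values $0.228\le\xi\le0.24$ used in Ref.~\cite{Ghosh} all lie in this range.

\subsection{Buckling of the inner interface}

\begin{theorem}\label{t2}
Let $\omega>0$, that is, $\xi<1/6$ or $\xi>1/2$. If $\Sigma_1=0$, then for any $\Sigma_2$, $\eta_1$ and $\eta_2$, every sufficiently large $\ell$ has a growing mode with
\begin{equation}\label{rate2}
\gamma=\frac{NP_1}{\sqrt\omega\,(\rho+p)\,r^2}\bigg|_{R_1}\ell^2\,(1+o(1)).
\end{equation}
If $\Sigma_1>0$ and $\eta_1,\eta_2\ge0$, the same holds with
\begin{equation}\label{rate1}
\gamma=\frac{N(R_1)}{R_1}\sqrt{\frac{P_1}{\Sigma_1}}\;\ell\,(1+o(1)).
\end{equation}
\end{theorem}

The rate (\ref{rate1}) is the eikonal rate of Ref.~\cite{YBP}. In that case we add only the existence of exact modes in the presence of the fluid shell. The rate (\ref{rate2}) is the one relevant to the Mazur--Mottola model.

\begin{proof}
Put $S=\ell^2$ if $\Sigma_1=0$ and $S=\ell$ if $\Sigma_1>0$, and let $\varepsilon=\ell^{-1/2}$. Let $\lambda_0$ be the coefficient of $S$ in the stated rate; it is positive by Eq.~(\ref{signs}). Set $\gamma=\lambda S$, with $\lambda$ in a small closed complex disc about $\lambda_0$. On this disc $|F|$ and $|\sigma^2+\eta_i\kappa^2|$ are comparable to $S^2$. All estimates below are uniform in $\lambda$, and all error terms are linear in the solution and holomorphic in $\lambda$.

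\emph{(i) The shell.} Normalize a solution so that throughout the shell
\[
\zeta=O(1),\qquad \Delta=O(S),\qquad B=O(\varepsilon),\qquad G=O(\varepsilon\ell^2/S).
\]
Eqs.~(\ref{alg}) and (\ref{e5}) give $w=O(\varepsilon S)$, $k=O(\varepsilon\ell^2/S)$ and $V=-\Delta/\sigma^2+O(\varepsilon/S)$. From Eqs.~(\ref{e3}) and (\ref{e5}) we also have
\[
\Delta'=-\sigma^2\zeta-\tfrac12\sigma^2B+k'-2aw-(a\zeta)'.
\]
Define $K_f=\sqrt{\kappa^2+\sigma^2/\omega}$ and $K_g=\sqrt{\kappa^2+\sigma^2}$. Their real parts are positive and comparable to $S$. Using $\ell\le S\le\ell^2$, the system becomes
\begin{align*}
\zeta'&=-K_f^2\Delta/\sigma^2+O(\varepsilon S),& \Delta'&=-\sigma^2\zeta+O(\varepsilon S^2),\\
G'&=\tfrac12\kappa^2B+O(\varepsilon^2\ell^2),& B'&=2K_g^2G/\kappa^2+O(\varepsilon^2S).
\end{align*}
The normalization is equivalent to boundedness of the variables
\[
u_\pm=\zeta\mp K_f\Delta/\sigma^2,\qquad v_\pm=(2K_gG/\kappa^2\pm B)/\varepsilon ,
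\]
which obey $u_\pm'=\pm K_fu_\pm+O(\varepsilon S)$ and $v_\pm'=\pm K_gv_\pm+O(\varepsilon S)$.

Integrate the minus equations outward from $R_1$ and the plus equations inward from $R_2$. The integral kernels have $L^1$ norm $O(1/S)$, so the error terms define an operator of norm $O(\varepsilon)$. By the Neumann series, each vector
\[
y=\big(u_-(R_1),\,v_-(R_1),\,u_+(R_2),\,v_+(R_2)\big)
\]
determines a unique solution, holomorphic in $\lambda$. For $|y|\le1$ this solution has the assumed normalization, and
\begin{equation}\label{small}
u_+(R_1),\ v_+(R_1),\ u_-(R_2),\ v_-(R_2)=O(\varepsilon).
\end{equation}

\emph{(ii) The interfaces.} Given the shell solution, Eqs.~(\ref{j1}) and (\ref{j2}) define $U$, $k_*$, $w_*$ and $B_*$. They give
\[
\jump{B}=O(\varepsilon/S),\qquad \jump{w}=4\pi(\Sigma+2P)\zeta,\qquad
\jump{G}=8\pi\Sigma\zeta+O(\varepsilon|\Sigma|+\varepsilon/S).
\]
Two conditions remain at each interface: the constraint (\ref{alg}) on the vacuum side, and Eq.~(\ref{vac}). Let $\tilde G_*$ be the value of $G$ that this constraint assigns to $w_*$ and $B_*$, and let $\jump{\tilde G}$ be the jump formed with it. The constraint then says $\jump{\tilde G}=\jump{G}$, and we may use $\tilde G_*$ in Eq.~(\ref{vac}). Subtracting Eq.~(\ref{alg}) on the two sides gives
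\begin{equation}\label{Gt}
\tfrac12F_*\jump{\tilde G}=4\pi(\Sigma+2P)\kappa^2\zeta-2\jump{h\Delta}+O(\varepsilon\ell^2).
\end{equation}

In particular $\jump{\tilde G}=O(\ell^2/S^2)$. Hence the values of $v_\pm$ formed from $(\tilde G_*,B_*)$ differ from their shell values by $O(\varepsilon)$. With $q_0=K_g/\sigma$, Eq.~(\ref{vac}) becomes
\[
q_0(v_+-v_-)-q_i(v_++v_-)=O(\varepsilon)(1+|q_i|).
\]
Here $q_0$ is bounded and $\Re q_0$ is bounded below by a positive constant. Because $\Re q_1>0>\Re q_2$, the moduli $|q_0+q_1|$ and $|q_0-q_2|$ are comparable to $1+|q_1|$ and $1+|q_2|$. Dividing by these factors and using Eq.~(\ref{small}), the two conditions take the form
\begin{equation}\label{c1}
v_-(R_1)+O(\varepsilon)=0,\qquad v_+(R_2)+O(\varepsilon)=0 .
\end{equation}

Eq.~(\ref{small}) also gives $\jump{h\Delta}=h\sigma^2\zeta/K_f+O(\varepsilon S)$ at both interfaces. Moreover $2\zeta=u+O(\varepsilon)$, where $u$ stands for $u_-(R_1)$ or $u_+(R_2)$. By Eq.~(\ref{Gt}), the condition $\jump{\tilde G}=\jump{G}$ is therefore
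\begin{equation}\label{c2}
\Big\{P\kappa^2-\Sigma\sigma^2-\frac{(\rho+p)\sigma^2}{K_f}\Big\}u+O(\varepsilon)(\ell^2+|\Sigma|S^2)=0 .
\end{equation}
Divide by $\ell^2$ if $\Sigma_i=0$ and by $S^2$ otherwise. The coefficient of $u$ converges to
\[
f_i(\lambda)=\begin{cases}
P_i/r^2-\Sigma_i\lambda^2/N^2,& S=\ell,\\
P_i/r^2-\sqrt\omega\,(\rho+p)\lambda/N,& S=\ell^2,\ \Sigma_i=0,\\
-\Sigma_i\lambda^2/N^2,& S=\ell^2,\ \Sigma_i\ne0 .
\end{cases}
\]
If $\Sigma_2=P_2=0$, the outer condition is exactly $\Delta=0$, and we use $f_2=1$ instead. In every case neither $f_i$ vanishes identically, and $f_1(\lambda_0)=0$.

\emph{(iii) The mode.} Eqs.~(\ref{c1}) and (\ref{c2}) form a homogeneous $4\times4$ system for $y$. Its matrix is holomorphic in $\lambda$ and converges uniformly to $\mathrm{diag}(f_1,1,f_2,1)$. By Hurwitz's theorem its determinant has a zero $\lambda_\ell\to\lambda_0$ for all large $\ell$. The corresponding solution is not pure gauge, since the Regge--Wheeler gauge is complete for $\ell\ge2$.
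\end{proof}

Theorems~\ref{t1} and \ref{t2} together show that \emph{every gravastar of Mazur--Mottola type is linearly unstable, for every admissible $\xi$ and any stiffness of its interfaces}.

\subsection{Buoyancy of the core}

The modes of Theorem~\ref{t2} have short wavelengths, so one might attribute them to the zero width of the interface. We now find an instability on the scale of the whole star. Define $I_i=h+Q_i|_{\gamma=0}$, that is,
\begin{equation}
I_1=\Big(h-W+\frac{\Gamma_1a}{\eta_1}\Big)_{R_1},\qquad
I_2=\Big(h-W+\frac{aW_*}{a_*}-\frac{\Gamma_2a}{\eta_2}\Big)_{R_2}.
\end{equation}

\begin{theorem}\label{t3}
Let $\omega>0$, $\Sigma_i\ge0$, $\eta_i>0$ and $3M>\Lambda R_2^3$. If $I_1I_2>0$, there is a growing dipole mode. For a gravastar of Mazur--Mottola type with $\Lambda\ge0$, the condition $I_1I_2>0$ holds whenever
\begin{equation}\label{crit}
\rho(R_1)\ge\rho_v\qquad\text{or}\qquad \eta_1\le\frac{x}{4(1-x)} .
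\end{equation}
In particular it holds if $\eta_1\le1$ and $x\ge4/5$.
\end{theorem}

\begin{proof}
The inequality $3M>\Lambda R_2^3$ means that $a_*>0$ at $R_2$. With Eq.~(\ref{signs}) this makes $T$ and all the denominators in Eq.~(\ref{Q}) positive for $\gamma\ge0$. Thus $D$ is continuous on $[0,\infty)$. We show that it changes sign.

At $\gamma=0$ write $\Delta=-a\chi$. The constraint gives $Z=2r^2(W-h)\chi$, and the system becomes
\[
\chi'=\Big(\frac a\omega-\frac{2b(W-h)}{W}\Big)\chi+\frac{\Pi}{r^2W},\qquad
\Pi'=\Big(2a-3b-\frac{h\beta}{W}\Big)\Pi+\frac{2(W-h)^2}{W}\chi .
\]
The first off-diagonal coefficient is positive and the second is non-negative. The data (\ref{data}) are $\chi=0$ and $\Pi=2WI_1$, so $\chi(R_2)$ has the sign of $I_1$. Since $\nu=-\Delta$ at $\gamma=0$,
\[
D(0)=-I_2\,(a\chi)\big|_{R_2}<0 .
\]

For large $\gamma$ put $s_\pm=\Delta/\sigma\mp\sqrt\omega J/2$. Eq.~(\ref{large}) gives
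\[
s_\pm'=\pm\sigma s_\pm/\sqrt\omega+O(|s_+|+|s_-|).
\]
Consider the data (\ref{data}) and use Eq.~(\ref{Qinf}). If $\Sigma_1=0$, then $\Delta=O(1)$ and $J\to-2h/(r^2b)$. If $\Sigma_1>0$, then $\Delta/\sigma\to+\infty$ and $J=O(1)$. In both cases $s_+>0$ and $|s_-|\le2s_+$ at $R_1$. Inside this cone
\[
(s_-/s_+)'=-\frac{2\sigma}{\sqrt\omega}\,(s_-/s_+)+O(1).
\]
So the solution stays in the cone, and $s_-/s_+=O(1/\gamma)$ at $R_2$. There $\Delta>0$ and $\nu=-\sigma r^2b\Delta(1+o(1))/\sqrt\omega$. By Eq.~(\ref{Qinf}), either $Q_2>0$ or $\sigma Q_2\to0$. Hence $D(\gamma)>0$ for large $\gamma$, and $D$ has a positive zero.

Finally let $\Sigma_i=0$. Eqs.~(\ref{bg1}) and (\ref{PMM}) give
\begin{equation}\label{IMM}
\frac{I_1}{4\pi}=\rho-\rho_v+\frac{(p+\rho_v)(x+8\pi r^2p)}{4\eta_1(1-x)},\qquad
I_2=h-\Gamma_2\Big(\frac{a}{\eta_2}+\frac{4m}{r^3a_*}\Big).
\end{equation}
Either condition in (\ref{crit}) makes $I_1$ positive. For $\Lambda\ge0$ we have $\Gamma_2<0$, so $I_2$ is positive as well.
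\end{proof}

The term $\rho-\rho_v$ in Eq.~(\ref{IMM}) is the buoyancy of the core in the surrounding fluid. The last term comes from the compressibility of the inner interface, and it dominates as $x\to1$.

\subsection{Growth rate in the black hole limit}

The large redshift of an ultracompact gravastar could in principle make the dipole mode very slow for a distant observer. It does not.

\begin{theorem}\label{t4}
Fix $\omega>0$, the value of $R_1^2\rho(R_1)>0$, real numbers $\eta_1,\eta_2$ and a number $\tau_0>0$. Consider gravastars of Mazur--Mottola type with $\Lambda=0$ and proper thickness $\tau R_1\sqrt{1-x}$, where $0<\tau\le\tau_0$. There is a constant $C>0$ such that, for all $x$ close enough to $1$, each of them has a growing dipole mode with $\gamma\ge C/M$.
\end{theorem}

This includes the scaling adopted in Ref.~\cite{MM}, for which $\tau\to0$ as $x\to1$.

\begin{proof}
Set $R_1=1$ and $\epsilon=\sqrt{1-x}$. Measure $z$, $b$ and $Z$ in units of $\epsilon$, measure $a$, $\sigma$ and $T$ in units of $1/\epsilon$, and measure $X$ in units of $\epsilon^2$, keeping the same letters. The rescaled equations are regular at $\epsilon=0$. There $r=1$ and
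\[
a'=-a^2,\qquad p'=-(1+1/\omega)ap,\qquad ab=\tfrac12+4\pi p,\qquad W=\tfrac32+4\pi p ,
\]
with $b(0)=1$. This background is smooth and positive on $0\le z\le\tau_0$. The dipole equations reduce to
\begin{gather*}
\Delta'=a(1/\omega-1)\Delta-\sigma^2(aX+\tfrac12Z),\qquad X'=b\Delta/\omega+2aX+\tfrac12Z,\\
TZ=-2(W-h)\Delta-2W\sigma^2X,\\
Q_1=\frac{Wa}{b\sigma^2},\qquad Q_2=\frac{4\pi pa}{b\sigma^2}+\frac32\Big(\frac{T}{T_*}-1\Big).
\end{gather*}

Let $\mu=\sigma^2(0)$. Multiply the data (\ref{data}) by a positive factor so that $X(0)=1$, and call the resulting limit of $D$ the function $D_0(\mu,\tau)$. As $\mu\to0$ we have $\Delta,Z=O(\mu)$. Hence $(\sigma^2X)'=O(\mu^2)$ and $\sigma^2X=\mu+O(\mu^2)$. It follows that $\nu=\mu\nu_1+O(\mu^2)$, where
\[
\nu_1'=a(1/\omega-1)\nu_1+a/\omega,\qquad \nu_1(0)=0 .
\]
Thus $\nu_1>0$ for $z>0$. Since $\mu Q_2$ is smooth and positive at $\mu=0$, the function $D_0$ extends smoothly to $\mu=0$, and $D_0(0,\tau)<0$ for $\tau>0$. At $\tau=0$,
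\[
D_0(\mu,0)=\mu h\,\frac{Q_2-Q_1}{h+Q_1}=-\frac{3h}{2W}\,\mu+O(\mu^2).
\]
So $\partial_\mu D_0<0$ near $(0,0)$, which gives $D_0<0$ for small $\mu>0$ and small $\tau$. For the remaining $\tau$ the same follows by continuity. Hence there is one $\mu_0>0$ with $D_0(\mu_0,\tau)<0$ on all of $[0,\tau_0]$.

By compactness, $D(\gamma_0)<0$ for all small $\epsilon$, where $\gamma_0=\sqrt{\mu_0}\,N(R_1)/\epsilon$. For small $\epsilon$ the denominators in Eq.~(\ref{Q}) are positive on $[\gamma_0,\infty)$, whatever the signs of $\eta_i$. The proof that $D>0$ at large $\gamma$ did not use those signs. So $D$ has a zero above $\gamma_0$. Finally $N(R_2)/\epsilon\to b(\tau)$ and $N(R_1)/N(R_2)\to\exp(-\int_0^\tau a\,dz)$, both uniformly in $\tau$, while $M\to1/2$. Thus $\gamma_0M$ is bounded below by a positive constant.
\end{proof}

\section{Discussions and Conclusions}\label{sec7}

We have examined the linear dynamics of the exact three-region gravastar in Rastall gravity, with GR as the case $\xi=0$. The main features are the following.

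\medskip
(1) \textbf{Rastall parameter}: The stiff shell acts as an Einstein fluid with squared sound speed $(1-2\xi)/(1-6\xi)$. This is negative for $1/6<\xi<1/2$, which contains all the values tabulated in Ref.~\cite{Ghosh}. The growth rates in that range are unbounded already in the dipole sector (Theorem~\ref{t1}).

\medskip
(2) \textbf{No stability window}: For the other admissible $\xi$ the inner interface is compressed, and it buckles. When it has no mass, its motion is resisted by the sound it drives into the shell, which gives $\gamma\propto\ell^2$ (Theorem~\ref{t2}). The leading rate does not involve $\eta_i$. The stability window of the thin shell model \cite{MP} therefore has no counterpart in the Mazur--Mottola model, at any nonzero thickness.

\medskip
(3) \textbf{Dipole mode}: Under the hypotheses of Theorem~\ref{t3} there is also an instability on the largest angular scale. In the black hole limit its growth time is at most a constant times $M$ (Theorem~\ref{t4}).

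\medskip
(4) \textbf{Entropy and redshift}: The entropy argument concerns spherical variations with fixed end points, and the redshift bound concerns only the equilibrium. Our modes are nonspherical and have free interfaces, so neither test can detect them.

\medskip
(5) \textbf{Scope}: The results are linear and assume fluid interfaces that no matter crosses. They do not cover interfaces with shear or bending rigidity, conversion of matter between the phases, or anisotropic shells with continuous profiles. For $\omega>0$ they also leave out $\Sigma_1<0$ and anti-de Sitter cores; the latter are what a positive $\rho_c$ produces when $\xi>1/2$. A stable gravastar with a de Sitter core and continuous metric functions would need additional physics of this kind, since no choice of the Rastall parameter provides one.

\end{document}
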